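# A Global Torelli Theorem for Intersections of a Quadric and a Cubic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the theta divisor of the intermediate Jacobian of every smooth intersection of a quadric and a cubic in $\mathbf P^5$ has a distinguished point of multiplicity six, and that the singularity at this point determines the threefold. It follows that the period map of cubic fivefolds with one node is injective modulo monodromy. The proof combines a formula of Thomae type with the description of the Hodge filtration of a singular hypersurface due to Dimca and Saito.

## Introduction

Let $X\subset\mathbf P^5$ be a smooth complex complete intersection defined by a quadratic form $Q$ and a cubic form $K$ in $x_1,\dots,x_6$. The rank of $Q$ is $6$ or $5$. The intermediate Jacobian $J(X)$ of this Fano threefold is a principally polarized abelian variety of dimension $20$.

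Griffiths' theory of rational integrals [10] expresses the derivative of a period map by multiplication in a Jacobian ring. The infinitesimal Torelli theorem holds for $X$ by [8], and Donagi [7] obtained the generic Torelli theorem for most hypersurfaces from this multiplication. Dimca and Saito [6] extended Griffiths' description to singular hypersurfaces. Recently Kim and Tenie [15] proved a generic Torelli theorem for hypersurfaces with one node. Arguments of this kind use a variation of Hodge structure, and do not apply to special members of a family. Theorems valid for every member need other methods, as for cubic threefolds [5] and fourfolds [18]. Our model is Mumford's theorem that a cubic threefold is the projectivized tangent cone of its theta divisor at a triple point ([17], [2]).

For a symmetric matrix $m$ and a quadratic form $P$, let $\langle m,P\rangle$ be obtained from $P$ by substituting $m_{ij}$ for $x_ix_j$. Let $T_X$ be the $20$-dimensional space of pairs $u=(y,m)$, where $y\in\mathbf C^6$ and $m$ is symmetric of size $6$, such that
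$$\langle m,Q\rangle=0,\qquad (\partial_iQ)(y)+\langle m,\partial_iK\rangle=0\quad(1\le i\le 6).$$
Consider the following forms of degrees $6$ and $7$ on $T_X$:
$$D=\det m,\qquad G={}^ty\,\mathrm{adj}(m)\,y. \tag{0.1}$$
We will identify $T_X$ with the tangent space of $J(X)$, see (3.2). We will also single out a translate $\Theta_X\subset J(X)$ of the theta divisor, canonical up to the action of $-1$, see (3.3). The symbol $O(j)$ stands for terms of order at least $j$.

**Theorem 1.** *For every smooth $X$, the divisor $\Theta_X$ has multiplicity $6$ at the origin, with tangent cone $D=0$. The form $D$ is irreducible and does not divide $G$.*

*(i) If $Q$ has rank $6$, then $\Theta_X$ has a local equation $D-\kappa G+O(8)$ with $\kappa\ne0$.*

*(ii) If $Q$ has rank $5$, then $\Theta_X$ has an even local equation $\vartheta=D+O(8)$. The vertex of the tangent cone is a line. For a generator $\beta$ of this line and a linear form $\ell$, we have $\partial_\beta\vartheta=G+\ell D+O(9)$.*

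In case (i) the tangent cone does not depend on $X$, in contrast with Mumford's theorem. The cubic equation is contained in the next term.

**Theorem 2.** *Let $X,X'$ be any smooth intersections of a quadric and a cubic in $\mathbf P^5$. The following conditions are equivalent.*

*(a) $X\cong X'$.*

*(b) There is an isomorphism of abelian varieties $J(X)\to J(X')$ carrying $\Theta_X$ to $\Theta_{X'}$.*

*(c) There is a linear isomorphism $T_X\to T_{X'}$ identifying the local equations of $\Theta_X$ and $\Theta_{X'}$ at the origin, up to a unit and $O(9)$.*

Thus $X$ is determined by its theta divisor together with one singular point of it. We do not prove that the theta divisor has no points of multiplicity $6$ other than this one and its mirror image. So the Torelli theorem for $J(X)$ without the marked point is reduced to that assertion, but is not established here.

For cubic fivefolds with one node, the marked point is determined by the periods. Let $Y\subset\mathbf P^6$ be such a cubic and $Y^\circ$ its smooth part. The group $H_5(Y^\circ,\mathbf Z)$ has rank $41$. It carries a mixed Hodge structure, the intersection form, and a monodromy invariant quadratic refinement $q$ of the intersection form modulo $2$, see (2.1) and (3.1).

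**Theorem 3.** *Two cubic fivefolds $Y,Y'$ whose only singularity is one node are projectively equivalent if and only if there is an isomorphism of mixed Hodge structures $H_5(Y^\circ,\mathbf Z)\to H_5(Y'^\circ,\mathbf Z)$ preserving the intersection form and $q$. In particular, the period map from their moduli space to the quotient of the period domain by the monodromy group is injective.*

The main step is to compute the first Taylor coefficient of a theta function from its homogeneity in the defining equation and its order along the discriminant, see (2.5). For curves this idea goes back to Klein [16]. To bound the order of this coefficient we use the Segre cubic with $35$ nodes. The method requires Hodge structures of level one.

In Sect. 1 we recover $X$ from $D$ and $G$. In Sect. 2 we study the theta function of a cubic fivefold. In Sect. 3 we let the fivefold acquire a double point, and prove the three theorems.

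## 1. Symmetric determinants

**1.1.** Let $S_k$ be the space of forms of degree $k$ in $x_0,\dots,x_6$. For $f\in S_3$, let $J_f\subset S_2$ be the span of the partial derivatives. Let $T_f$ be the space of symmetric matrices $z$ of size $7$ with $\langle z,J_f\rangle=0$. It has dimension $21$ unless $f$ defines a cone.

To $X$ we attach
$$f=x_0Q+K,\qquad Y=f^{-1}(0)\subset\mathbf P^6.$$
Since $X$ is smooth, $o=(1:0:\dots:0)$ is the only singular point of $Y$, and $X$ parametrizes the lines of $Y$ through $o$. If $Q$ has rank $6$, then $o$ is a node. If $Q$ has rank $5$, we assume that $Q$ does not involve $x_6$. The vertex of $Q$ is not on $X$, so $x_6^3$ occurs in $K$ and $o$ is of type $A_2$. We have
$$T_f=\Bigl\{z=\begin{pmatrix}z_{00}&{}^ty\\ y&m\end{pmatrix}:(y,m)\in T_X\Bigr\},\qquad \det z=z_{00}D-G. \tag{1.1.1}$$
So $T_X=T_f/\mathbf Ce$, where $e$ is the matrix whose only nonzero entry is $z_{00}=1$.

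Put $\Lambda=\langle Q\rangle$ in rank $6$ and $\Lambda=\langle Q,\partial_6K\rangle$ in rank $5$. Set $r=\dim\Lambda$, which is $1$ or $2$ respectively. The map $u\mapsto m$ sends $T_X$ onto $\Lambda^\perp$, with kernel of dimension $r-1$.

**1.2. Lemma.** *(i) The form $D$ is nonzero, and $R=\mathbf C[T_X]/(D)$ is a normal domain whose class group has order at most $2$.*

*(ii) For $u=(y,m)\in T_X$, we have $\partial_uD=0$ if and only if $m=0$.*

*(iii) $D$ does not divide $G$.*

*Proof.* (i) We may replace $T_X$ by $\Lambda^\perp$. Let $Z$ be the scheme of $6\times5$ matrices $v$ with $v\,{}^tv\in\Lambda^\perp$. Its equations are $\sum_jP(v_j)=0$ for $P\in\Lambda$, where the $v_j$ are the columns. The equation given by $Q$ is irreducible, so $Z$ is a complete intersection of dimension $30-r$.

At a singular point of $Z$, all the $v_j$ lie in the kernel of some nonzero $P\in\Lambda$. For $r=1$ this gives only the origin. For $r=2$, the members of rank at least $5$ contribute a set of dimension at most $6$. The other members are finite in number up to scalars. Those of rank at least $2$ contribute dimension at most $20$. Those of rank $1$ contribute dimension at most $24$, because $Q$ does not vanish on a hyperplane. Hence $Z$ is smooth in codimension $3$, and the graded ring $\mathbf C[Z]$ is factorial by [11], XI, 3.14.

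Let $Z^\circ\subset Z$ be the set of matrices of rank $5$. For $[c]\in\mathbf P^4$, the equations of $Z$ remain a regular sequence on the $24$-dimensional space $\{vc=0\}$, for the same reason as above. So $Z\setminus Z^\circ$ has dimension at most $28-r$.

By the fundamental theorems of invariant theory,
$$\mathbf C[Z]^{O_5}=\mathbf C[\Lambda^\perp]/(D).$$
This is a normal domain of dimension $20-r$, so $D\ne0$. The map $v\mapsto v\,{}^tv$ makes $Z^\circ$ a principal $O_5$-bundle over the locus of rank $5$. Using $6\times4$ matrices, we see that the locus of smaller rank has dimension at most $18-r$.

Now the pull-back to $Z^\circ$ of a Weil divisor is the divisor of a rational function, unique up to a constant. This function is semi-invariant under $O_5$, and the Weil divisor is principal if the character is trivial. As $O_5$ has two characters, (i) follows.

(ii) Let $\xi^\perp\subset\mathbf C^6$ be a general hyperplane. The points of $Z$ with all columns in $\xi^\perp$ form a set of dimension $25-r$. Those of rank less than $5$ form a set of dimension at most $24-r$, by the above count. So a nonzero multiple of $\xi\,{}^t\xi$ is the adjugate of an element of $\Lambda^\perp$. Hence $\partial_uD=0$ implies ${}^t\xi m\xi=0$ for general $\xi$, that is, $m=0$. The converse is clear.

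(iii) Let $C$ be the cokernel of the matrix of linear forms $m$ over $\mathbf C[T_X]$. It is a maximal Cohen–Macaulay $R$-module of rank one, hence reflexive. At a general point of $D=0$ we have $\mathrm{adj}(m)=\xi\,{}^t\xi$ with $m\xi=0$, and $G=({}^t\xi y)^2$. Since $C$ is torsion-free, any vector $y_1$ of linear forms satisfies
$${}^t\xi y_1=0\ \text{ generically on } D=0\quad\Longrightarrow\quad y_1=mc\ \text{ with } c\in\mathbf C^6. \tag{1.2.1}$$
If $D$ divides $G$, then $y=mc$. So $J_f$ is spanned by $Q$ and the $x_i(x_0-\sum_jc_jx_j)$ for $1\le i\le6$. This is impossible, since $Y$ has only one singular point. ∎

**1.3. Proposition.** *Let $\phi:T_X\to T_{X'}$ be a linear isomorphism such that $\phi^*D'=c_1D$ and $\phi^*G'\equiv c_2G \bmod D$, where $c_1,c_2\in\mathbf C^*$. Then $X\cong X'$.*

*Proof.* The cokernels of $m$ and $\phi^*m'$ are reflexive $R$-modules of rank one. They are not free, since they need six generators. By (1.2)(i) they are isomorphic. The isomorphism can be taken homogeneous, because the graded module of homomorphisms between them is free of rank one. Comparing minimal resolutions, we get $\phi^*m'=g_1mg_2$ with $g_1,g_2\in GL_6$.

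Transposition gives $g_1mg_2={}^tg_2\,m\,{}^tg_1$. So $g_1^{-1}\,{}^tg_2$ induces an automorphism of $C$ of degree zero, and is a scalar. After a linear change of coordinates for $X'$, we may therefore assume $\phi^*m'=m$.

The hypothesis on $G'$ now gives ${}^t\xi(\phi^*y'-c_0y)=0$ on the irreducible variety $D=0$, for some $c_0\in\mathbf C^*$. By (1.2.1), $\phi^*y'=c_0y+mc$. Thus $z\mapsto gz\,{}^tg$ with
$$g=\begin{pmatrix}c_0&{}^tc\\0&1\end{pmatrix}$$
carries $T_f$ onto $T_{f'}$. This means that $f$ and $f'\circ g$ have the same Jacobian ideal.

Two such forms are linearly equivalent ([7], Prop. 1.1). Smoothness is not needed here. Indeed, all but finitely many members of the line joining them have the same Jacobian ideal, so their orbits have the same tangent space $S_1J_f$, which contains the line. Hence these members lie in one orbit.

An equivalence between $f$ and $f'$ preserves the singular point. So it identifies $X$ with $X'$. ∎

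## 2. Theta functions of cubic fivefolds

**2.1.** In this section $f\in S_3$ is arbitrary and $Y=f^{-1}(0)$. Let $B\subset S_3$ be the set of cubics which are not cones. Its complement has dimension at most $6+56=62$. The spaces $T_f$ form a vector bundle $T$ over $B$. Let $\Delta$ be the discriminant. It is irreducible of degree $7\cdot2^6=448$.

Put $\Omega=\sum_i(-1)^ix_i\,dx_0\wedge\cdots\widehat{dx_i}\cdots\wedge dx_6$. For a $5$-cycle $\gamma$ in the smooth part of $Y$, define $z_\gamma\in T_f$ by
$$\langle z_\gamma,P\rangle=\int_{\mathrm{Tube}(\gamma)}P\,\Omega/f^3\qquad(P\in S_2). \tag{2.1.1}$$
(The integrand is exact for $P\in J_f$.) If $Y$ is smooth, then $S_2/J_f=H^{3,2}(Y)=F^3H^5(Y)$ by [10], and $T_f/H_5(Y,\mathbf Z)$ is the intermediate Jacobian.

By [3], there is a monodromy invariant function $q:H_5(Y,\mathbf Z)\to\mathbf Z/2$ with
$$q(\gamma+\gamma')=q(\gamma)+q(\gamma')+\gamma\cdot\gamma'.$$
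The vanishing cycles are conjugate up to sign and generate $H_5(Y,\mathbf Z)$, so they are primitive. By the Picard–Lefschetz formula, $q=1$ on each of them.

Take a symplectic basis $a_i,b_i$ $(0\le i\le20)$, and write
$$z_{b_i}=\sum_j\tau_{ij}z_{a_j},\qquad z=\sum_i\zeta_iz_{a_i}\quad(z\in T_f).$$
The sign convention is such that $\mathrm{Im}\,\tau>0$. Put $\mathbf e(x)=\exp(2\pi ix)$, and set
$$\theta(f,z)=\sum_{n\in\mathbf Z^{21}+p}\mathbf e\bigl(\tfrac12\,{}^tn\tau n+{}^tn(\zeta+p')\bigr),\qquad p_i=\tfrac12q(a_i),\quad p'_i=\tfrac12q(b_i). \tag{2.1.2}$$
We regard $n$ as a linear form on the span of the $a_i$.

The standard volume form on symmetric matrices and the seven linear equations $\langle z,\partial_if\rangle=0$ define a volume form on $T_f$. Let $A$ be its value on $z_{a_0},\dots,z_{a_{20}}$.

Consider a change of symplectic basis with $a'=Cb+Ea$. It multiplies $A$ by $\det(C\tau+E)$. By the transformation formula [12], it multiplies $\theta$ by an eighth root of unity and by
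$$\det(C\tau+E)^{1/2}\,\mathbf e\bigl(\tfrac12\,{}^t\zeta(C\tau+E)^{-1}C\zeta\bigr). \tag{2.1.3}$$

**2.2. Lemma.** *Let $f_0$ have only nodes, represented by vectors $v\in\mathbf C^7$. For $f$ near $f_0$, let $\delta_v$ be the vanishing cycles and $t_v$ the corresponding critical values of local equations, so that $\Delta$ is $\prod_vt_v$ times a unit.*

*(i) The section $z_{\delta_v}$ is holomorphic near $f_0$, with value $c_v\,v\,{}^tv$ at $f_0$. Here $c_v^{-2}$ is a fixed nonzero multiple of the Hessian determinant of the local equation at the node.*

*(ii) If all the $\delta_v$ lie in the span of the $a_i$, then there is a matrix $\tau^0$, holomorphic near $f_0$, such that*
$$\tau=\tau^0+\sum_v\frac{\log t_v}{2\pi i}\,\delta_v\otimes\delta_v.$$

*Proof.* (i) In Morse coordinates the local equation is $\sum_{j=1}^6u_j^2+t_v$. The tube over $\delta_v$ is homologous to the cycle $\{\rho e^{i\varphi}u:u\in S^5,\ 0\le\varphi\le\pi\}$, where $\rho$ is fixed and $|t_v|<\rho^2$. This gives the holomorphy. The integral of $g(u)\,du/(\sum u_j^2)^3$ over this cycle is $\pm\pi i\,\mathrm{vol}(S^5)\,g(0)$, which gives the value at $f_0$.

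(ii) A loop around $t_v=0$ fixes the $a_i$ and adds $\pm\delta_v\otimes\delta_v$ to $\tau$. For $n\in\mathbf Z^{21}$, the function $\mathbf e({}^tn\tau n)$ is therefore single-valued on the complement of $\Delta=0$. It is also bounded and nowhere zero there. So it is a unit times $\prod_vt_v^{n(\delta_v)^2}$, and the assertion follows by polarization. ∎

**2.3. The Segre cubic.** Identify $\mathbf C^7$ with the hyperplane $\sum w_i=0$ in $\mathbf C^8$, and let $f_0=\sum_{i=1}^8w_i^3$. The cubic $Y_0$ has $35$ nodes, given up to sign by the vectors $v$ with four entries $1$ and four entries $-1$. The group $\mathfrak S_8$ permutes them transitively, fixes $f_0$, and preserves $\Omega$ up to sign. So we can orient the $\delta_v$ in such a way that the constants $c_v$ of (2.2) are all equal.

As an $\mathfrak S_8$-module, $T_{f_0}$ is the sum of the trivial module and an irreducible module of dimension $20$. The matrix $v\,{}^tv$ has a nonzero component in both. Hence the $v\,{}^tv$ span $T_{f_0}$.

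Let $W\subset H_5(Y,\mathbf Z)$ be generated by the $\delta_v$, where $Y$ is a nearby smooth cubic. It is isotropic, so its rank is at most $21$. Therefore we get an isomorphism
$$W\otimes\mathbf C\cong T_{f_0},\qquad\delta_v\mapsto v\,{}^tv. \tag{2.3.1}$$

Let $v_1,\dots,v_7$ be the nonconstant rows of a normalized Hadamard matrix of size $8$. They are orthogonal, so $\sum_iv_i\,{}^tv_i$ is $\mathfrak S_8$-invariant. Comparing traces in (2.3.1), we obtain
$$\sum_v\delta_v=5\,(\delta_{v_1}+\dots+\delta_{v_7}). \tag{2.3.2}$$

**2.4. Lemma.** *The sublattice $W\subset H_5(Y,\mathbf Z)$ is primitive.*

*Proof.* Since $W$ has rank $21$, it suffices to show that the kernel $N$ of the map $k^{35}\to H_5(Y,k)$ defined by the $\delta_v$ has dimension at most $14$, for every finite prime field $k$. All coefficients below are in $k$.

Up to homotopy, $Y_0$ is obtained by attaching $6$-cells to $Y$ along the $\delta_v$. So $\dim N=\dim H_6(Y_0)-1$. Put $U=\mathbf P^6\setminus Y_0$. The map
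$$H_6(Y_0)=H^6(\mathbf P^6,U)\to H^6(\mathbf P^6)$$
is surjective, because $Y_0$ contains the three-dimensional linear space $w_{2i-1}+w_{2i}=0$ $(1\le i\le4)$. Its kernel is $H^5(U)$. Hence $\dim N=\dim H^5(U)$, and the cube of the hyperplane class vanishes on $U$.

The Milnor fiber $F=f_0^{-1}(1)$ is a $\mu_3$-covering of $U$. It is $4$-connected by [14]. This gives an exact sequence
$$0\to H^5(\mu_3)\to H^5(U)\to H^5(F)^{\mu_3}\to H^6(\mu_3)\to H^6(U).$$
The last map is zero by the preceding remark, and $H^5(\mu_3)$ and $H^6(\mu_3)$ have the same dimension. Thus $\dim N\le\dim H^5(F)$.

Consider the smooth variety
$$F'=\Bigl\{(w,\lambda)\in\mathbf C^8\times\mathbf C:\sum_i(w_i^3-3\lambda w_i)=1\Bigr\}.$$
Its divisor $\sum w_i=0$ is $F\times\mathbf C$, with complement $\mathbf C^*\times\mathbf C^7$. So $H^5(F)\cong H^7(F')$.

The function $\lambda$ on $F'$ has nondegenerate critical points. Its fibers meet the hyperplane at infinity transversally in a fixed Fermat cubic. Hence $F'$ is obtained from a smooth fiber by attaching $8$-cells. So $H^7(F')$ injects into the cohomology of that fiber, and its image annihilates every vanishing cycle.

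The fiber over $\lambda=\mu^2\neq0$ is identified with $g^{-1}(\mu^{-3})$, where $g=\sum_i(w_i^3-3w_i)$. The critical points of $g$ are indexed by the subsets $I\subset\{1,\dots,8\}$, with critical values $4|I|-16$. Let $\gamma_I$ be the basis of vanishing cycles along vertical rays. By the Thom–Sebastiani theorem ([1], §2.7), their Seifert matrix is, for suitable orientations and up to a global sign, the eighth tensor power of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. So for $|I|\le3$ the monodromy around the critical value $0$ sends $\gamma_I$ to
$$\gamma_I\pm\sum_{I'\supset I,\ |I'|=4}\gamma_{I'}.$$

A path avoiding the value $0$ of $g$ determines a path in the $\lambda$-line. Hence the cycles just displayed, and all the $\gamma_I$ with $|I|\ne4$, are vanishing cycles for $\lambda$. It follows that $H^7(F')$ embeds into the space of functions $\psi$ on the $4$-element subsets such that
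$$\sum_{I'\supset I,\ |I'|=4}\psi(I')=0\qquad\text{for all }|I|\le3.$$
By [13], Cor. 17.18, this space is the Specht module $S^{(4,4)}$ over any field. Its dimension is $14$. ∎

**2.5. Proposition.** *For every smooth cubic $f$, the function $\theta$ is odd, and*
$$\theta(f,z)=c\,A^{1/2}\,\Delta(f)^{1/8}\,\det z+O(9)\qquad(z\in T_f), \tag{2.5.1}$$
*where $c^8$ is a nonzero constant independent of $f$ and of the basis.*

*Proof.* Let $k$ be the order of $\theta$ at $z=0$ for general $f$, and let $\theta_k$ be its term of degree $k$. By (2.1.3),
$$\sigma=\theta_k^8/(A^4\Delta)$$
is a well-defined nonzero holomorphic function on the part of $T$ over $\Delta\ne0$. It is invariant under $SL_7$.

We first examine it near the Segre cubic $f_0$. By (2.4) we can take for the $a_i$ a basis of $W$. The function $q$ is additive on $W$. So the summation in (2.1.2) is over all linear forms $n$ on $W$ such that $n(\delta_v)\in\frac12+\mathbf Z$ for every $v$. By (2.2)(ii),
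$$\theta\cdot\prod_vt_v^{-1/8}=\sum_n\mathbf e\bigl(\tfrac12\,{}^tn\tau^0n+{}^tn(\zeta+p')\bigr)\prod_vt_v^{\,(n(\delta_v)^2-1/4)/2}. \tag{2.5.2}$$
The exponents are nonnegative integers, and $\sum_vn(\delta_v)^2$ is positive definite. So the right-hand side is holomorphic near $f_0$. By (2.3.1), the $z_{a_i}$ form a holomorphic frame of $T$ there. Hence $\sigma$ is holomorphic over a neighborhood of $f_0$.

The divisor $\Delta=0$ in $T$ is irreducible. Applying the identity theorem to the Laurent coefficients along its smooth part, and then Hartogs' theorem, we see that $\sigma$ is holomorphic on all of $T$.

At $f_0$ the series (2.5.2) becomes a finite sum $\sum c_n\mathbf e({}^tn\zeta)$ with $c_n\ne0$, taken over the $n$ with $n(\delta_v)=\pm\frac12$ for all $v$. By (2.3.1), a multiple of the trace gives a linear form $n^+$ with $n^+(\delta_v)=\frac12$ for all $v$. By (2.3.2), it is the only index in this sum taking the value $\frac12$ on $\delta_{v_1},\dots,\delta_{v_7}$. So the operator
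$$\prod_{j=1}^7\Bigl(\frac12+\frac1{2\pi i}\,\partial_{\delta_{v_j}}\Bigr),$$
followed by evaluation at $\zeta=0$, sends the sum to $c_{n^+}\ne0$. Therefore $k\le7$.

Now replace $f$ by $sf$ with $s\in\mathbf C^*$. This multiplies $z_\gamma$ by $s^{-3}$, $\zeta$ by $s^3$, $A$ by $s^{-63-7}$, and $\Delta$ by $s^{448}$. So
$$\sigma(sf,z)=s^{24(k-7)}\sigma(f,z).$$
Fix an invertible $z$. The cubics $f$ with $z\in T_f$ are the harmonic cubics for the Laplacian defined by $z$, and form a vector space of dimension $77$. The cones have codimension at least $2$ in it. So $\sigma(\cdot,z)$ extends to an entire function, homogeneous of degree $24(k-7)\le0$. It is zero if $k<7$, and constant if $k=7$.

The pairs with $z$ invertible are dense in $T$. Hence $k=7$, and $\sigma$ depends only on $z$. Being $SL_7$-invariant of degree $56$, it is a constant times $(\det z)^8$. Finally, $\theta$ is either even or odd, so it is odd and has no term of degree $8$. ∎

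## 3. Degeneration to a double point

**3.1.** We return to the cubic $f=x_0Q+K$ of (1.1), and put $Y^\circ=Y\setminus\{o\}$. The blow-up $\widetilde Y$ of $Y$ at $o$ is the blow-up of $\mathbf P^5$ along $X$. So its intermediate Jacobian is $J(X)$, as a principally polarized abelian variety. The exceptional divisor over $o$ is the quadric $Q=0$, which has no odd cohomology. Hence $H_5(Y^\circ,\mathbf Z)\to H_5(\widetilde Y,\mathbf Z)$ is surjective. Its kernel is the radical of the intersection form.

Let $M$ be the lattice of vanishing cycles in the homology of a nearby smooth cubic. The Milnor fiber has reduced cohomology only in degree $5$, so
$$H_5(Y^\circ,\mathbf Z)=M^\perp.$$
This defines $q$ on $H_5(Y^\circ,\mathbf Z)$. If $Q$ has rank $6$, then $M$ has rank one and is the radical of $M^\perp$. If $Q$ has rank $5$, then $M$ is unimodular of rank two.

**3.2. Lemma.** *The map $\gamma\mapsto z_\gamma \bmod \mathbf Ce$ identifies $J(X)$ with $T_X/H_5(\widetilde Y,\mathbf Z)$. If $Q$ has rank $6$, then moreover $S_2/J_f=F^3H^5(Y^\circ)$.*

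*Proof.* The residue identifies $F^4H^6(\mathbf P^6\setminus Y)$ with $F^3H^5(Y^\circ)$. By [6], Theorems 1 and 3, this space is spanned by the classes of the forms $P\,\Omega/f^3$, where $P$ runs over the following quadrics.

- For a node, the minimal exponent is $3$, and $P\in S_2$ is arbitrary.
- For a point of type $A_2$, the minimal exponent is $17/6$, and the ideal $\mathcal J^{(2)}$ of [6] is the maximal ideal. So the condition is $P(o)=0$.

In the second case $H^5(Y^\circ)=H^5(\widetilde Y)$. In the first case $H^5(\widetilde Y)$ is the annihilator of the vanishing cycle, and by (2.2)(i) the class of $P$ lies in it exactly when $P(o)=0$. In both cases we get a surjection
$$T_X^*=\{P\in S_2:P(o)=0\}/J_f\longrightarrow F^3H^5(\widetilde Y)$$
between spaces of dimension $20$. It is therefore bijective, and both assertions follow. ∎

**3.3. The divisor $\Theta_X$.** Choose the symplectic basis of (2.1) so that $a_0\in M$ is a vanishing cycle and $a_i,b_i\in M^\perp$ for $i\ge1$. The $z_{a_i},z_{b_i}$ with $i\ge1$ are holomorphic near $f$. By (3.2), $e,z_{a_1},\dots,z_{a_{20}}$ is a basis of $T_f$. Write
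$$z=\eta e+\sum_{j\ge1}\zeta_jz_{a_j},\qquad z_{b_j}=2\pi i\,\beta_je+\sum_{l\ge1}\tau_{jl}z_{a_l}\quad(j\ge1).$$
Then $\bar\zeta=(\zeta_j)_{j\ge1}$ are coordinates on $T_X$, and $\bar\tau=(\tau_{jl})_{j,l\ge1}$ is a period matrix of $J(X)$. We have $\eta=z_{00}+\ell$ for a linear form $\ell$ on $T_X$, and we view $\beta=(\beta_j)$ as a vector in $T_X$. All these data depend holomorphically on $(Q,K)$.

If $Q$ has rank $6$, define $\kappa$ by $z_{a_0}=(\pi i/\kappa)e$. By (2.2)(i), $\kappa^2$ is a fixed nonzero multiple of $\det Q$. In the notation of (2.1) we then have
$$\zeta_0=\kappa\eta/\pi i,\qquad\tau_{0j}=2\kappa\beta_j\quad(j\ge1). \tag{3.3.1}$$
If $Q$ has rank $5$, put $\kappa=0$.

Let $\bar\theta$ be the theta function of $\bar\tau$ with characteristic $(p_j,p'_j)_{j\ge1}$. We define
$$\vartheta(u)=\bar\theta(\bar\zeta+\kappa\beta),\qquad\Theta_X=\{\vartheta=0\}\subset J(X).$$

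In rank $5$, this is the symmetric theta divisor determined by $q$ on $M^\perp$.

In rank $6$, up to a nonzero constant, $e^{\kappa\eta}\vartheta(u)$ is the limit at $f$ of the part of $\theta/\mathbf e(\tau_{00}/8)$ with $n(a_0)=\frac12$. For a change of basis fixing $a_0$, the row and the column of $C$ with index $0$ vanish. So (2.1.3) involves neither $\zeta_0$ nor $\tau_{00}$, and $\Theta_X$ is unchanged. Changing the sign of the basis replaces $\Theta_X$ by $-\Theta_X$.

Different equations and coordinates for $X$ give linearly equivalent cubics $f$, and $q$ is preserved because $GL_7$ is connected. So in both cases $\pm\Theta_X$ depends only on $X$.

**3.4. Lemma.** *If $Q$ has rank $6$, the even and odd parts of $\vartheta$ are*
$$\vartheta_{\rm ev}=hD+O(8),\qquad\vartheta_{\rm odd}=-\kappa h\,(G+\ell D)+O(9), \tag{3.4.1}$$
*where $h\ne0$ is a constant. With the limit taken over smooth cubics tending to $f$, we have*
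$$|h|=\tfrac12\,|c|\,|\kappa|^{-1}|A|^{1/2}\,\lim|\Delta/\mathbf e(\tau_{00})|^{1/8}. \tag{3.4.2}$$

*Proof.* By (3.2), $A$ has a nonzero limit at $f$. The same holds for $\Delta/\mathbf e(\tau_{00})$ by (2.2)(ii). Divide (2.5.1) by $\mathbf e(\tau_{00}/8)$ and pass to the limit. Only the terms with $n(a_0)=\pm\frac12$ survive. As the characteristic is odd, we get
$$e^{\kappa\eta}\vartheta(u)-e^{-\kappa\eta}\vartheta(-u)=2\kappa h\det z+O(9),$$
with $h$ as in (3.4.2). By (1.1.1), $\det z=\eta D-(G+\ell D)$. The value and the $\eta$-derivative of this identity at $\eta=0$ give (3.4.1). ∎

**3.5. Lemma.** *Assume $Q$ has rank $5$. Then the constant $h$ for the pair $(Q+\varepsilon x_6^2,K)$ is bounded away from $0$ and $\infty$ as $\varepsilon\to0^+$.*

Here we use the basis of (3.3) for $(Q,K)$, with $a_0$ the cycle which vanishes at the node for $\varepsilon>0$.

*Proof.* We write $\asymp$ when a ratio is bounded away from $0$ and $\infty$. We have $|\kappa|\asymp\varepsilon^{1/2}$. Since $e,z_{a_1},\dots,z_{a_{20}}$ remains a basis at $\varepsilon=0$, we also have $|A|\asymp\varepsilon^{-1/2}$. By (3.4.2) it suffices to prove
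$$\lim|\Delta/\mathbf e(\tau_{00})|\asymp\varepsilon^6. \tag{3.5.1}$$

Consider the cubics $x_0(Q+\varepsilon x_6^2)+K+sx_0^3$. In suitable coordinates near $o$, depending holomorphically on $\varepsilon$, their equation is
$$u_1^2+\dots+u_5^2+4w^3-g_2w-g_3.$$
Here $g_2$ and $g_3+s$ depend only on $\varepsilon$. The two critical values differ by a unit times $\varepsilon^3$, so $|g_2|\asymp\varepsilon^2$. The cubic forms induce a versal deformation of the singularity, so $\Delta$ is $g_2^3-27g_3^2$ times a unit.

Identify $M$ with the first homology of the elliptic curve $v^2=4w^3-g_2w-g_3$. For $\gamma\in M$, let $\omega_\gamma$ and $\omega'_\gamma$ be the periods of $dw/v$ and $w\,dw/v$.

Choose a holomorphic family of quadrics $P$ with $\langle z_{a_j},P\rangle=0$ for $j\ge1$ and $P(o)\ne0$. Then
$$\tau_{00}=\langle z_{b_0},P\rangle/\langle z_{a_0},P\rangle.$$
The relative Brieskorn module is generated over $\mathbf C\{\varepsilon,s\}$ by $du\,dw$ and $w\,du\,dw$, see [9]. The periods of these generators are constant multiples of $\int_\gamma v^3dw$ and $\int_\gamma wv^3dw$. A pole of order three corresponds to two derivatives in $s$. The periods of $w^jv^3dw$ and $w^jv\,dw$ are combinations of $\omega_\gamma,\omega'_\gamma$ whose coefficients are polynomials in $g_2,g_3$ without constant term. Therefore
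$$\langle z_\gamma,P\rangle=\psi_1\omega_\gamma+\psi_2\omega'_\gamma\qquad(\gamma\in M),$$
where $\psi_1,\psi_2\in\mathbf C\{\varepsilon,s\}$ and $\psi_1(0)\ne0$.

Put $\tau_E=\omega_{b_0}/\omega_{a_0}$. Legendre's relation gives
$$\tau_{00}-\tau_E=\frac{\pm2\pi i\,\psi_2}{\omega_{a_0}(\psi_1\omega_{a_0}+\psi_2\omega'_{a_0})}.$$
At $s=0$ we have $|\omega_{a_0}|\asymp\varepsilon^{-1/2}$ and $|\omega'_{a_0}|\asymp\varepsilon^{1/2}$ by homogeneity. So the value of $\tau_{00}-\tau_E$ at $s=0$ tends to $0$ with $\varepsilon$. On the other hand, $j(\tau_E)\,\mathbf e(\tau_E)\to1$ as $s\to0$, that is,
$$(g_2^3-27g_3^2)/\mathbf e(\tau_E)\to1728\,g_2^3.$$
This proves (3.5.1). ∎

**3.6. Proof of Theorem 1.** The assertions on $D$, $G$ and the vertex follow from (1.2). In rank $6$, we multiply $\vartheta$ by the unit $h^{-1}(1+\kappa\ell)$, and (i) follows from (3.4.1).

In rank $5$, we let $\varepsilon\to0$ in (3.4.1) for the pair $(Q+\varepsilon x_6^2,K)$. The function $\vartheta$ tends to $\bar\theta$. Since $D\neq0$ at $\varepsilon=0$, the constant $h$ has a limit, and this limit is nonzero by (3.5). So $\bar\theta$ is even, and $\bar\theta=hD+O(8)$. Dividing the second equation of (3.4.1) by $\kappa$ before taking the limit, we get
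$$\partial_\beta\bar\theta=-h\,(G+\ell D)+O(9).$$
There is no term of degree $5$, so $\partial_\beta D=0$. Moreover $\beta\ne0$, since $D$ does not divide $G$. Thus $\beta$ generates the vertex. Replacing $\beta$ by $-\beta$ and $\bar\theta$ by $\bar\theta/h$ gives (ii). ∎

**3.7. Proof of Theorem 2.** The embedding of $X$ is anticanonical, so any isomorphism $X\cong X'$ is projective. Hence (a) implies (b) by (3.3), after composing with $-1$ if necessary. Clearly (b) implies (c).

Let $\phi$ be as in (c). Then $\phi^*D'$ is a nonzero multiple of $D$. By (1.2)(ii), $Q$ and $Q'$ have the same rank.

In rank $6$, the terms of degree $7$ show that $\phi^*G'$ is a nonzero multiple of $G$ modulo $D$.

In rank $5$, take the even equations of Theorem 1. The unit relating them has no linear term. So their terms of degree $8$ agree up to a nonzero factor and a multiple of $D$. The map $\phi$ preserves the vertex, and $\partial_\beta D=0$. Differentiating the terms of degree $8$ along $\beta$, we again find that $\phi^*G'$ is a nonzero multiple of $G$ modulo $D$.

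In both cases (a) follows from (1.3). ∎

**3.8. Proof of Theorem 3.** The necessity is clear. Conversely, a cubic fivefold whose only singularity is a node has an equation $x_0Q+K$, with $Q$ of rank $6$ and $X$ smooth.

An isomorphism as in the theorem preserves the radical of the intersection form. So it carries the basis $a_0,a_j,b_j$ $(j\ge1)$ of $H_5(Y^\circ,\mathbf Z)$ to a basis of the same kind for $Y'$. By (3.2), $T_f$ is dual to $F^3H^5(Y^\circ)$, so the linear relations among the $z_\gamma$ are preserved. Hence $\bar\tau$ and the $\tau_{0j}$ are the same for $Y$ and $Y'$. The characteristics also agree, since $q$ is preserved.

By (3.3.1) these data determine $\vartheta$. So condition (b) of Theorem 2 holds, and $X$ and $X'$ are projectively equivalent. After a change of coordinates we have $Q'=c_1Q$ and $K'=c_2K+LQ$, with $c_1,c_2\in\mathbf C^*$ and $L$ linear. A substitution in $x_0$ then identifies $Y$ with $Y'$.

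The last assertion follows because the monodromy preserves the intersection form and $q$. ∎

**3.9. Remarks.** (i) Assume $Q$ has rank $6$. The divisors $\Theta_X$ and $-\Theta_X$ are distinct by Theorem 1, so a symmetric theta divisor has at least two points of multiplicity $6$. They differ by the class of $(\tau_{0j})_{j\ge1}$ in $J(X)$, which is the extension class of $H^5(Y^\circ)$. By [4] this is, up to sign, the Abel–Jacobi image of the difference of two plane cubics on $X$ cut by planes from the two rulings of $Q$. This interpretation is not used above.

(ii) Theorem 1 implies that $J(X)$ is indecomposable as a principally polarized abelian variety, for every smooth $X$. Suppose it is a product. Since $D$ is irreducible, the germ of $\Theta_X$ at the origin is invariant under the translations of one factor. This forces $Q$ to have rank $5$ and $\vartheta$ to divide $\partial_\beta\vartheta$. Then $D$ divides $G$, a contradiction.
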